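\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propdef}[thm]{Proposition-Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lz}{\mathfrak z}
\newcommand{\FT}{\mathfrak F}
\newcommand{\tW}{\widetilde W}
\newcommand{\tB}{\widetilde B}
\newcommand{\on}{\operatorname}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

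\begin{document}

\title[The integral Hecke ring of a polar representation]
{Lefschetz Thimbles and the Integral Hecke Ring of a Polar Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a polar representation $G|V$ of a connected complex reductive group we
attach a ring $\cH$ over $\bZ$, presented by relations that come from rank
one. We identify $\cH$ with the lattice of Lefschetz thimbles of a generic
linear function on a finite cover of the general closed orbit, and we recover
the individual thimbles and their intersection numbers from $\cH$. This proves
the vanishing conjecture of Grinberg, Vilonen and Xue, in a sharp form. It also
extends their computation of the Fourier transform of nearby cycles to integral
and modular coefficients, with none of their hypotheses on the polar
representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

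The subject of this paper is the Picard-Lefschetz theory of a linear function
on the general fiber of the quotient map of a polar representation. This theory
computes the Fourier transform of the nearby cycles of that map, and so
produces character sheaves. Grinberg, Vilonen and Xue \cite{GVX} used it to
describe the Fourier transform by a representation of a braid group. Their
argument does not locate the Lefschetz thimbles inside that representation, and
their paper closes with a conjecture on how the vanishing cycles intersect.

We work over $\bZ$ and treat all equivariant local systems at once. The lattice
of thimbles then becomes a ring with a short presentation, and the rest of the
theory can be read off from this ring.

\subsection{The main results}

Let $G|V$ be a polar representation \cite{DK} of a connected reductive group,
with Cartan subspace $C$, Weyl group $W$ and quotient map $f:V\to C/W$. Let $I$
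be the component group of $Z_G(C)$, and let $\tB_W$ be the equivariant
fundamental group of the regular semisimple locus. It is an extension of the
braid group of $W$ by $I$.

Each reflection hyperplane $C_\alpha$ has a cyclic stabilizer
$\langle s_\alpha\rangle$ of order $n_\alpha$, and a slice representation
$G_\alpha|V_\alpha$ of rank one. This slice determines an element:
\[
R_\alpha=\sum_{j=0}^{n_\alpha}\tilde\sigma_\alpha^{\,j}\,a_{\alpha,j},
\qquad a_{\alpha,j}\in\bZ[I],
\]
where $\tilde\sigma_\alpha$ lifts a braid generator. The \emph{Hecke ring}
$\cH$ is the quotient of $\bZ[\tB_W]$ by these elements.

Let $\Bbbk$ be a commutative Noetherian ring of finite global dimension. A
finitely generated $\Bbbk[I]$-module $L$ defines a local system on the general
fiber of $f$, and a nearby cycle sheaf $P_L$ on $f^{-1}(0)$. Theorem
\ref{thm-main} states that $\cH$ is free of rank $|W|$ over $\bZ[I]$, and that:
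\begin{equation}\label{eqn-intro}
\FT P_L\cong\on{IC}\bigl((V^*)^{rs},\ \cH\otimes_{\bZ[I]}L^\tau\bigr),
\end{equation}
where $L^\tau$ is the twist of $L$ by a sign character. The main theorem of
\cite{GVX} is the case where $\Bbbk=\bC$, the module $L$ is a character $\chi$,
and $G|V$ satisfies four hypotheses: stability, visibility (or rank one), a
locality condition, and the existence of a regular splitting. We need none of
the four. The locality condition, which is a conjecture of Dadok and Kac,
always holds (Proposition \ref{prop-slices}).

A regular $l\in C^*$ has $|W|$ critical points on the general closed orbit.
Conjecture 10.2 of \cite{GVX} predicts that vanishing cycles with coefficients
in $\chi$ have intersection number zero if their critical points lie in
different cosets of $W^0_\chi$, the subgroup generated by the reflections
fixing $\chi$. We determine exactly how the critical points separate. Define:
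\begin{equation}\label{eqn-W1}
W_L^1=\langle\, s_\alpha^{\,j}\;|\;a_{\alpha,j}\,L^\tau\neq0\,\rangle\subset W .
\end{equation}
Theorem \ref{thm-split} states that a partition of the critical points splits
the Picard-Lefschetz theory into a direct sum \emph{if and only if} its parts
are unions of cosets of $W^1_L$. For a character we have
$W^1_\chi\subset W^0_\chi$, so the conjecture follows. Theorem
\ref{thm-thimbles} computes the thimbles and the local monodromy operators,
hence all the intersection numbers, by linear algebra in $\cH$.

As in \cite{GVX}, the answer is a reduction to rank one: we have no closed
formula for the $a_{\alpha,j}$. For nonstable $G|V$ we treat local systems on
the general fiber and on its closed orbit, but not other perverse sheaves on
that fiber.

\subsection{Motivation and relationship to prior work}

Over $\bC$, the fact that $\FT P_L$ is an IC-sheaf is due to Grinberg
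\cite{Gr2}. So the content of \eqref{eqn-intro} lies in the local system and in
the range of coefficients. Constant coefficients were studied in
\cite{Gr1,Gr3}, for $G|V$ visible or of rank one. Symmetric pairs were treated
in \cite{GVX1}, over an integral domain, using a real structure on $C$ to
produce a basis of thimbles. For graded Lie algebras, the rank one relations
over $\bC$ are computed in many cases in \cite{VX1,VX2}, and \cite{LTVX} shows
that nearby cycles yield all cuspidal character sheaves. A $\mathcal D$-module
counterpart for stable visible representations is developed in \cite{BNS}. The
vanishing conjecture is proved in \cite{GVX} when $W_\chi^0$ is the full
stabilizer of $\chi$. For the Dadok-Kac conjecture, and a weaker statement for
$\theta$-groups, see \cite{AS}.

Several ideas below come from \cite{Gr1,Gr3,GVX}: matching the basepoints in
$V$ and $V^*$ by a Hermitian form, the thimble $u$ of the extreme critical
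value, and the use of two commuting monodromy actions. Proposition
\ref{prop-straight} refines the cyclicity of $u$ proved in \cite{Gr3}, and our
rank one relation is an integral version of the carousel relation of
\cite[Section 7]{GVX}. We control infinity by tameness in the sense of
Broughton \cite{Bro}. Passing between thimbles and opposite filtrations is
standard in the theory of Stokes phenomena (cf.\ \cite{Ph}). The proof in
\cite{GVX} uses the freeness theorem for Hecke algebras of complex reflection
groups \cite{Et}. We need such a statement over $\bZ[I]$, and prove it directly
by shortening paths. For related uses of straight paths in braid-like groups,
see \cite{AB}.

\subsection{Contents of this paper}

Section \ref{sec-statement} defines $\cH$ and states the theorems, deferring
all proofs. Section \ref{sec-prelim} treats slices and tameness. Section
\ref{sec-fourier} expresses $\FT P_L$ through relative homology groups, and
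Section \ref{sec-morse} finds bases of these groups given by straight braids.
Section \ref{sec-rank-one} constructs the rank one relations, and Section
\ref{sec-proof} shows that there are no others. Section \ref{sec-vanishing}
deals with thimbles and intersection numbers.

\section{Statement of the main theorems}\label{sec-statement}

\subsection{The polar representation \texorpdfstring{$G|V$}{G|V}}

Let $G|V$ be polar, with $G$ connected and reductive, and write
$\Lg=\on{Lie}(G)$. Fix a compact form $K\subset G$ with Lie algebra $\Lk$, a
$K$-invariant Hermitian form $\langle\,,\rangle$ on $V$, linear in the first
argument, and a Cartan subspace $C$ whose vectors have minimal length in their
orbits. Let $g\mapsto g^*$ be the antiholomorphic anti-involution of $G$ which
inverts $K$, so that $\langle gv,y\rangle=\langle v,g^*y\rangle$. Put:
\[
Z=Z_G(C),\quad N=N_G(C),\quad W=N/Z,\quad \tW=N/Z^0,\quad I=Z/Z^0,\quad
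d=\dim G/Z .
\]
We use the following results of \cite[Sections 1-2]{DK}; see also
\cite[Section 3]{BLLT}.
\begin{enumerate}
\item[(D1)] The group $W$ is a finite unitary reflection group on $C$, every
closed orbit meets $C$, and restriction gives $\bC[V]^G\cong\bC[C]^W$.
\item[(D2)] We have $N=(N\cap K)Z^0$ and $Z^*=Z$. There is an $N$-stable
orthogonal decomposition $V=C\oplus\Lg C\oplus U$, with $\bC[U]^Z=\bC$ and
$\dim\Lg C=d$. Stability means that $U=0$.
\item[(D3)] For $v\in C$, we have $G_v^*=G_v$, and the representation of
$G_v^0$ on $V_v=(\Lg v)^\perp$ is polar with Cartan subspace $C$.
\end{enumerate}

Let $\{C_\alpha=\ker\lambda_\alpha\}$ be the reflection hyperplanes, $C^{reg}$
their complement, and $C_\alpha^{reg}$ the set of points lying on $C_\alpha$
and on no other hyperplane. Let $W_\alpha=Z_W(C_\alpha)$ have order $n_\alpha$,
and let $s_\alpha\in W_\alpha$ be the rotation by $2\pi/n_\alpha$. By
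Steinberg's theorem, points of $C^{reg}$ and $C_\alpha^{reg}$ have stabilizers
$1$ and $W_\alpha$. Put $G_\alpha=Z_G(C_\alpha)^0$, pick
$c_\alpha\in C_\alpha^{reg}$, and put $V_\alpha=V_{c_\alpha}$. Finally, let
$V^\circ=f^{-1}(f(C^{reg}))$ and $V^{rs}=G\cdot C^{reg}$.

\begin{prop}\label{prop-slices}\leavevmode
\begin{enumerate}
\item[(i)] We have $G_c=Z$ for $c\in C^{reg}$, and the map
$G\times_N(C^{reg}\oplus U)\to V^\circ$ is an isomorphism.
\item[(ii)] We have $G_{c_\alpha}^0=G_\alpha$, and the Weyl group of
$G_\alpha|V_\alpha$ is $W_\alpha$.
\end{enumerate}
\end{prop}

This is proved in Section \ref{subsec-slices}. Part (ii) is the locality
assumption of \cite{GVX}, and it gives \cite[p.~521, Conjecture 2]{DK}.

\subsection{Braids}

For $x,c\in C^{reg}$, a \emph{braid from $c$ to $x$} is a pair $b=(w,\gamma)$,
where $w\in\tW$ and $\gamma$ is a homotopy class of paths in $C^{reg}$ from
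$wc$ to $x$. We write $\Pi(x,c)$ for the set of these, and $\bar b=\bar w$ for
the image of $w$ in $W$. Braids form a groupoid, with product
$(w,\gamma)(w',\gamma')=(ww',\gamma\star w\gamma')$, the right-hand path being
traced first. A braid maps the stalk at $c$ of a $\tW$-equivariant local system
to the stalk at $x$: apply $w$, then transport along $\gamma$.

Fix $c_0\in C^{reg}$ and let $\tB_W=\Pi(c_0,c_0)$. Replacing $\tW$ by $W$ gives
the braid group $B_W$, and $\tB_W=\tW\times_W B_W\supset I$. A \emph{braid
generator} for $\alpha$ is an element of $B_W$ obtained from the short
counter-clockwise arc from $s_\alpha^{-1}y$ to $y$, for $y$ near
$C_\alpha^{reg}$, by conjugating with a path from $c_0$ to $y$.

Define $\nu:V\to V^*$ by $\nu(y)=\langle\,\cdot\,,y\rangle$, so that
$g\,\nu(y)=\nu((g^*)^{-1}y)$. Put $(V^*)^\circ=\nu(V^\circ)$ and
$(V^*)^{rs}=\nu(V^{rs})$. By Proposition \ref{prop-slices} (i), restriction to
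$\nu(C^{reg})$ identifies $G$-equivariant local systems on either set with
representations of $\tB_W$.

\subsection{The nearby cycle sheaves}

Let $X\subset V$ be a smooth closed connected subvariety, and let $\cL$ be a
local system of finitely generated $\Bbbk$-modules on $X$. Pull $\cL[\dim X]$
back to $V\times\bC^*$ by the map $(v,k)\mapsto v/k$, and take nearby cycles
at $k=0$. The result is a conic perverse sheaf $P(X,\cL)$ on $V$. We write
$P^\wedge$ for the Fourier-Sato transform \cite[Section 3.7]{KS}, and
$\FT P=P^\wedge[\dim V]$. Perverse sheaves and IC-extensions refer to the
standard middle perversity, as in \cite{A}.

For $c\in C^{reg}$, let $O_c=G\cdot c$ and $X_c=f^{-1}(f(c))=G\times_Z(c+U)$.
A finitely generated $\Bbbk[I]$-module $L$ defines an equivariant local system
$\cL$ on $X_{c_0}$. We set:
\[
P_L=P(X_{c_0},\cL),\qquad P_L^{cl}=P(O_{c_0},\cL|_{O_{c_0}}).
\]
These two sheaves coincide when $G|V$ is stable.

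\subsection{The integral Morse group}

Let $Y=G/Z^0$, which contains $\tW$ as a finite subset. For $x,c\in C^{reg}$,
define functions on $Y$ by:
\[
\phi_{x,c}(gZ^0)=\langle gc,x\rangle,\qquad
h_{x,c}=|x|^2+|c|^2-2\re\phi_{x,c}.
\]
The reason for this normalization is that $h_{x,c}(w)=|wc-x|^2$ for $w\in\tW$.
Write $Y_{<t}=\{h_{x,c}<t\}$, and define:
\[
M(x,c)=H_d(Y,Y_{<0};\bZ).
\]
Singular chains are compact, so a class in $M(x,c)$ continues to all nearby
pairs $(x',c')$. Thus the groups $M(x,c)$ are the stalks of a sheaf $M$ on
$C^{reg}\times C^{reg}$. The maps $g\mapsto n\,g\,n'^{-1}$, for $n,n'\in N$,
make this sheaf $\tW\times\tW$-equivariant.

Let $\Lz=\on{Lie}(Z)$, and let $\mathfrak p$ be an oriented $(N\cap K)$-stable
complement to $\bi\Lk\cap\Lz$ in $\bi\Lk$. For $\xi\in\mathfrak p$ we have
$h_{c,c}(\exp\xi)=-|\xi c|^2+O(|\xi|^3)$. So the exponential of a small ball in
$\mathfrak p$ defines a class:
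\[
u_c\in M(c,c).
\]
We abbreviate $u=u_{c_0}$. The determinant of $N\cap K$ on $\mathfrak p$ gives
a character $\tau:\tW\to\{\pm1\}$, which we also apply to braids. On $I$ it is
the determinant on $\Lg C$, and so agrees with the character $\tau$ of
\cite{GVX}. Put $L^\tau=L\otimes\tau$.

\begin{prop}\label{prop-local-system}
The sheaf $M$ is a local system. Let a braid $b$ act on the left through the
variable $x$, and on the right by the action of $b^{-1}$ through the variable
$c$. These actions commute, and:
\begin{equation}\label{eqn-central}
b\,u_c=\tau(b)\,u_{c'}\,b\qquad\text{for all } b\in\Pi(c',c).
\end{equation}
\end{prop}

This is proved in Section \ref{sec-morse}. The two actions correspond to the
microlocal monodromy and the monodromy in the family of \cite{GVX}.

\subsection{The relations \texorpdfstring{$R_\alpha$}{R} and the Hecke ring}

Apply the above to $G_\alpha|V_\alpha$, whose regular set is $C-C_\alpha$. We
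obtain $Y_\alpha=G_\alpha/Z^0\subset Y$, subgroups $\tW_\alpha\subset\tW$ and
$I_\alpha\subset I$, groups $M^\alpha(x,c)$, and classes $u^\alpha_c$. None of
these depends on $c_\alpha$. For every $c\notin C_\alpha$, the group of braids
from $c$ to itself is:
\[
\tB_\alpha=\{(w,j)\in\tW_\alpha\times\bZ\;|\;\bar w=s_\alpha^{-j}\},
\]
where the path of $(w,j)$ winds around $C_\alpha$ by the angle
$2\pi j/n_\alpha$. We call $j$ the \emph{degree}, and we put
$\pi_\alpha=(1,n_\alpha)$. A braid generator $\sigma\in B_W$ for $\alpha$ gives
a homomorphism $\iota_\sigma:\tB_\alpha\to\tB_W$, $(w,j)\mapsto(w,\sigma^j)$.

\begin{propdef}\label{prop-R}
There is a unique element $R_\alpha=r_0+\dots+r_{n_\alpha}\in\bZ[\tB_\alpha]$,
with $r_j$ homogeneous of degree $j$, such that $r_0=1$ and
$R_\alpha u_c^\alpha=0$. It is independent of $c$, and
$r_{n_\alpha}=\pm\pi_\alpha$. The elements $R_\sigma=\iota_\sigma(R_\alpha)$
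satisfy:
\begin{equation}\label{eqn-conj}
b\,R_\sigma\,b^{-1}=R_{b\sigma b^{-1}}\qquad\text{for all } b\in\tB_W .
\end{equation}
We define $\cH$ to be the quotient of $\bZ[\tB_W]$ by the ideal generated by
the $R_\sigma$, for all braid generators $\sigma$.
\end{propdef}

This is proved in Section \ref{sec-rank-one}. By \eqref{eqn-conj}, the
$R_\sigma$ already generate this ideal as a left ideal. Choose
$\tilde\sigma_\alpha\in\tB_\alpha$ of degree one, and write
$r_j=\tilde\sigma_\alpha^{\,j}a_{\alpha,j}$ with
$a_{\alpha,j}\in\bZ[I_\alpha]$. The group $W_L^1$ of \eqref{eqn-W1} does not
depend on this choice.

\subsection{Statement of the theorems}

Consider the $\Bbbk[\tB_W]$-module $\cM_L=\cH\otimes_{\bZ[I]}L^\tau$.

\begin{thm}\label{thm-main}
Let $G|V$ be any polar representation of a connected reductive group. Let
$\Bbbk$ be a commutative Noetherian ring of finite global dimension, and let
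$L,L'$ be finitely generated $\Bbbk[I]$-modules.
\begin{enumerate}
\item[(i)] The map $a\mapsto a\,u$ is an isomorphism $\cH\to M(c_0,c_0)$. As a
right $\bZ[I]$-module, $\cH$ has a basis of braids $\{b_w\}_{w\in W}$ with
$\bar b_w=w$.
\item[(ii)] We have:
\[
\FT P_L\cong\on{IC}((V^*)^{rs},\cM_L),\qquad
\FT P^{cl}_L\cong\on{IC}((V^*)^{\circ},\cM_L).
\]
\item[(iii)] We have
$\on{Hom}(P_L,P_{L'})\cong\on{Hom}_{\Bbbk[I]}(L^\tau,\cM_{L'})$ and
$\on{End}(P_{\Bbbk[I]})\cong(\Bbbk\otimes\cH)^{op}$.
\end{enumerate}
\end{thm}

Let $x\in C^{reg}$ and $l=\nu(x)$. We will see in Section \ref{subsec-tame}
that the critical points of $l$ on $O_{c_0}$ are the points $wc_0$, $w\in W$,
that they are nondegenerate, and that:
\begin{equation}\label{eqn-ML}
M_L(x)\coloneqq M(x,c_0)\otimes_{\bZ[I]}L\cong
H_d(O_{c_0},\{\re l>R\};\cL)\qquad\text{for } R>|x||c_0| .
\end{equation}
A \emph{Picard-Lefschetz class at $w$} is the class in $M_L(x)$ of a thimble
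issuing from $wc_0$, with any coefficient in $\cL_{wc_0}$. The thimble may lie
over any path from $l(wc_0)$ to a large real number $\xi_0$ which otherwise
avoids the critical values. For $S\subset W$, let $M_L(x)[S]$ be the span of
all Picard-Lefschetz classes at elements of $S$. A partition of $W$
\emph{splits} $M_L(x)$ if $M_L(x)=\bigoplus_SM_L(x)[S]$, where $S$ runs over
the parts.

\begin{thm}\label{thm-split}
In the setting of Theorem \ref{thm-main}, let $x\in C^{reg}$. A partition of
$W$ splits $M_L(x)$ if and only if each part is a union of cosets $wW_L^1$.
\end{thm}

\begin{corollary}\label{cor-conj}
Let $\Bbbk=\bC$, and let $L$ be a character $\chi$ of $I$ with stabilizer
$W_\chi\subset W$.
\begin{enumerate}
\item[(i)] We have $W^1_\chi\subset W^0_\chi$. Let $u_1$ and $u_2^*$ be
Picard-Lefschetz classes at $w_1$ and $w_2$, with coefficients in $\chi$ and
$\chi^{-1}$. If $w_1W^1_\chi\neq w_2W^1_\chi$, then the vanishing cycles
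$\partial u_1$ and $\partial u_2^*$ have intersection number zero. In
particular, \cite[Conjecture 10.2]{GVX} holds.
\item[(ii)] The algebra $\on{End}(P_\chi)$ has dimension $|W_\chi|$, and it is
spanned by the right actions of the braids $b$ with $\bar b\in W_\chi$. As a
module over this group of braids, it is induced from the subalgebra spanned by
the braids with $\bar b\in W^0_\chi$.
\end{enumerate}
\end{corollary}

Part (ii) is the structure anticipated in \cite[Remark 2.27]{GVX}.

\begin{remark}
In the situation of \cite[Theorem 2.23]{GVX}, take for $\tilde\sigma_\alpha$
the lift given by the regular splitting. Then
$\sum_j(\chi\tau)(a_{\alpha,j})z^j$ is a scalar multiple of the polynomial
$R_{\chi,\alpha}$ of that paper. So $W_\chi^1$ is generated by the elements
$s_\alpha^{E_\alpha}$, where $E_\alpha$ is maximal subject to
$R_{\chi,\alpha}\in\bC[z^{E_\alpha}]$ (cf.\ \cite[Remark 2.26]{GVX}). It can be
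smaller than $W_\chi^0$. For an adjoint representation and $\chi=1$, Springer
theory gives $R_{\chi,\alpha}=z^2-1$, so that $W^1_\chi=1$ and $W_\chi^0=W$.
\end{remark}

\section{Preliminary results}\label{sec-prelim}

\subsection{Slices}\label{subsec-slices}

\begin{proof}[Proof of Proposition \ref{prop-slices}]
Let $v\in C$, and let $W'\subset W_v$ be the Weyl group of $G_v^0|V_v$. Apply
(D1) to this representation. Its fixed vectors lie in $C^{W'}$, and the two
spaces have the same dimension, as one sees from the invariants of degree one.
Thus $(V_v)^{G_v^0}=C^{W'}\supset C^{W_v}$, and $G_v^0=Z_G(C^{W_v})^0$. This
gives $G^0_{c_\alpha}=G_\alpha$.

For $v=c\in C^{reg}$, we get $G_c^0=Z^0$, $V_c=C\oplus U$ and
$(V_c)^{Z^0}=C$. Hence $G_c\subset N$, and $G_c=Z$ because $W_c=1$. The
null-cone of the slice $V_c$ is $U$. By Luna's slice theorem \cite{Lu}, the map
$G\times_Z(C\oplus U)\to V$ is \'etale along $G\times_Z(c+U)$, and it maps this
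set bijectively onto $f^{-1}(f(c))$. So the map in (i) is \'etale and
bijective.

It remains to take $v=c_\alpha$ and to show that $m=|W'|$ equals $n=n_\alpha$.
Let $\Delta\in\bC[V]^G$ extend the $W$-invariant
$\prod_{\beta\in W\alpha}\lambda_\beta^{n}$. By (D1) for $G_\alpha|V_\alpha$,
we have $\Delta|_{V_\alpha}=t^{n/m}q$, where the invariant $t$ extends
$\lambda_\alpha^m$ and $q(c_\alpha)\neq0$. The map $G\times V_\alpha\to V$ is a
submersion at $(1,c_\alpha)$. Therefore, near $c_\alpha$ in $V$, the function
$\Delta$ is the $(n/m)$-th power of a holomorphic function.

The cone $f^{-1}(0)$ meets $C$ only at the origin. So this fiber, and hence
every fiber of $f$, has dimension at most $\dim V-\dim C$. Let $D$ be an
irreducible component of $\{\Delta=0\}$. It is $G$-stable, so $f(D)$ is closed,
and $\dim f(D)\geq\dim C-1$. Thus $f(D)=f(C_\alpha)$, and $D$ contains the
closed orbit of $c_\alpha$. It follows that $n/m$ divides the multiplicity of
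$\Delta$ along every such $D$, so $\Delta=\Delta_1^{n/m}$ for a polynomial
$\Delta_1$. Since $G$ is connected, $\Delta_1$ is invariant. Its restriction to
$C$ is $W_\alpha$-invariant and vanishes to order $m$ along $C_\alpha$. Hence
$m=n$.
\end{proof}

\subsection{Tameness}\label{subsec-tame}

The next lemma replaces the $A_f$ stratifications of \cite{GVX}, and with them
the visibility hypothesis.

\begin{lemma}\label{lemma-tame}
Let $c\in C^{reg}$.
\begin{enumerate}
\item[(i)] If $l$ is conormal to $O_c$ or to $X_c$ at $v$, then
$|l(v)|\leq|c||l|$. The covectors conormal to $X_c$ form the set
$\nu(G\cdot C)$, and every element of $(V^*)^\circ$ is conormal to $O_c$.
\item[(ii)] For $y\in C^{reg}\oplus U$, the critical set of $\nu(y)|_{O_c}$ is
$Wc$, and the critical points are nondegenerate.
\item[(iii)] For $y$ in a compact subset of $V^\circ$, the gradient of
$\re\nu(y)|_{O_c}$ is bounded away from zero outside a compact subset of $O_c$,
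uniformly in $y$.
\item[(iv)] The pairs $(O_c,\{\re\nu(y)>R\})$ form a locally trivial family
over the set of $y\in V^\circ$ for which $R$ is not a critical value of
$\re\nu(y)|_{O_c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conormal space to $O_c$ at $gc$ is $\nu((g^*)^{-1}(C\oplus U))$. The
conormal space to $X_c$ at $g(c+y')$, $y'\in U$, is $\nu((g^*)^{-1}C)$, since
$C$ is orthogonal to $U+\Lg(c+y')$ and has the right dimension. In both cases,
if $l=\nu(y)$ is conormal at $v$, then $l(v)=\langle c,x\rangle$ for some
$x\in C$ with $f(x)=f(y)$. Such an $x$ has minimal length in its fiber, so
$|x|\leq|y|$. This proves (i).

The automorphism $g\mapsto(g^*)^{-1}$ and the map $\nu$ identify the projection
$T^*_{O_c}V\to V^*$ with $G\times_Z(C\oplus U)\to V$. Over $V^\circ$, this is a
covering of degree $|W|$, by Proposition \ref{prop-slices} (i). Its fibers are
the critical sets, and a critical point is nondegenerate exactly when the
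projection is a local diffeomorphism there. This proves (ii).

Suppose the gradient at $v$ has length less than $\epsilon$. Removing from $y$
its component tangent to $O_c$ gives a conormal covector at $v$ within
$\epsilon$ of $\nu(y)$. So (iii) follows from the properness of the covering.

For (iv), put $F=\re\nu(y)|_{O_c}$. Lift a tangent vector $\dot y$ by the
vector field $-\re\langle v,\dot y\rangle\,\nabla F/|\nabla F|^2$, cut off
outside a thin band $|F-R|<\epsilon$. The lift is tangent to $\{F=R\}$. By
(iii) it grows at most linearly in $|v|$, so its flow exists for all time and
trivializes the family.
\end{proof}

Give $Y$ the complete metric pulled back from $O_c=Y/I$. By (iii), the function
$h_{x,c}$ satisfies the Palais-Smale condition, so Morse theory applies to it
\cite{Pa}. Its critical set is $\tW$, and every index equals $d$. Therefore:
\begin{equation}\label{eqn-cells}
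\parbox{0.82\textwidth}{for $s<t\leq\infty$, the space $Y_{<t}$ is obtained
from $Y_{<s}$, up to homotopy, by attaching one $d$-cell for each $w\in\tW$
with $s\leq|wc-x|^2<t$.}
\end{equation}
The group $I$ permutes these cells freely. So $H_*(Y,Y_{<0})$ is concentrated
in degree $d$ and is free over $\bZ[I]$. Moreover, $Y_{<0}$ may be replaced by
$\{\re\phi_{x,c}>R\}$ for any $R>|x||c|$. This gives \eqref{eqn-ML}, and the
vanishing of the homology of that pair in all other degrees. By (iv), the sheaf
$M$ is locally constant in $x$ for each fixed $c$.

\section{Fourier transform of the nearby cycles}\label{sec-fourier}

Over $\bC$, the following is essentially the main result of \cite{Gr2}. We give
a proof that works over $\Bbbk$.

\begin{prop}\label{prop-general}
Let $P=P(X,\cL)$, and suppose that $|l(v)|\leq\kappa|l|$ whenever $l$ is
conormal to $X$ at $v$. Let $X^\vee\subset V^*$ be the closure of the set of
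conormal covectors.
\begin{enumerate}
\item[(i)] For $R>0$, let $\cL_R$ be the pull-back of $\cL$ to the closed set
$\{\re l(v)\leq R\}\subset X\times V^*$. On the ball $B_R=\{\kappa|l|<R\}$, we
have $P^\wedge\cong(\on{pr}_2)_!\,\cL_R[\dim X]$.
\item[(ii)] The sheaf $\FT P$ is supported on $X^\vee$.
\item[(iii)] If $\Sigma\subset V^*$ is a closed algebraic cone not containing
$X^\vee$, then $\FT P$ has no nonzero subobject or quotient supported on
$\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
All functors are derived. Let $\cA^\circ$ be the complex on $V\times\bC^*$ used
to define $P$. Let $\cA_!$ and $\cA_*$ be its $!$- and $*$-extensions to
$V\times\bC$. Let $\cA_+$ be its restriction to $V\times\bR_{>0}$, extended by
zero to $V\times\bR$. Write $\cA$ for any of these three conic complexes, and
$(l,z)$ for the coordinates dual to $(v,k)$.

Over $k\neq0$, the microsupport of $\cA$ consists of points $(kv,k;l,z)$, with
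$l$ conormal to $X$ at $v$, and with $z=-l(v)$, or $z=-\re l(v)$ for $\cA_+$.
The Fourier transform acts on microsupports by exchanging points and covectors,
up to sign \cite[Theorem 5.5.5]{KS}. So over the open set:
\[
\Omega=\{(l,z)\;|\;|z|>\kappa|l|\ \text{ or }\ l\notin X^\vee\},
\]
every covector in the microsupport of $\cA^\wedge$ has zero $dz$-component. By
\cite[Proposition 5.4.5]{KS}, the complex $\cA^\wedge|_\Omega$ is locally a
pull-back from $V^*$. We claim that:
\begin{equation}\label{eqn-claim}
\cA^\wedge|_{B_R\times\{-R\}}\cong P^\wedge[-1]\,|_{B_R}.
\end{equation}

For a family of complexes depending on $t>0$, let $\lim$ denote $*$-extension
to $t=0$ followed by restriction. The specialization of $\cA$ along $k=0$ is
$\on{sp}\cA=\lim\cA(v,tk)$. The Fourier transform commutes with direct and
inverse images in a parameter \cite[Proposition 3.7.13]{KS}, so
$(\on{sp}\cA)^\wedge=\lim\cA^\wedge(l,z/t)$. Near a point of
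$B_R\times\{-R\}$, this last family is constant for $0<t\leq1$, by the previous
paragraph. We may therefore replace $\cA$ by $\on{sp}\cA$ in
\eqref{eqn-claim}.

Now $\on{sp}\cA$ is conic in $v$ and in $k$ separately, so its transform can be
taken one variable at a time. Indeed, in terms of the two pairings $a$ and $b$,
the two kernels are $\{a+b\leq0\}$ and $\{a\leq0,\,b\leq0\}$. They differ by
two half-open sectors inside open quadrants, and these contribute nothing
(cf.\ the proof of \cite[Proposition 3.7.15]{KS}). The transform in $k$, at
$z=-R$, is $P[-1]$ in all three cases. For $\cA_+$, this holds because
$\on{sp}\cA_+=P\boxtimes\Bbbk_{\bR_{>0}}$. For $\cA_!$ and $\cA_*$, that
transform is the vanishing cycle complex \cite[Proposition 8.6.3]{KS}, and the
canonical map or the variation map identifies it with $P[-1]$. This proves
\eqref{eqn-claim}.

The stalk of $\cA_+^\wedge$ at $(l,z)$ is the compactly supported cohomology of
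$\cL[\dim X]$ on $\{\re l\leq-z\}\times\bR_{>0}$, and the same formula holds in
families. This gives (i). It also shows that
$R\Gamma_c(\{l\}\times\bR,\cA_+^\wedge)=0$, since a closed half-line has no
compactly supported cohomology. If $l\notin X^\vee$, then $\cA_+^\wedge$ is
constant on $\{l\}\times\bR$, so it vanishes there. This gives (ii).

For (iii), we use that $\cA_![1]$ and $\cA_*[1]$ are perverse, and that
perverse subquotients of a local system are local systems \cite[Chapter 3]{A}.
We also use that $\FT$ is an exact equivalence on conic perverse sheaves
\cite[Proposition 10.3.18]{KS}. The largest quotient of $\FT(\cA_![1])$
supported on $\Sigma\times\bC$ has the form $\FT Q$, for a quotient $Q$ of
$\cA_![1]$. If $Q\neq0$, then over $k\neq0$ it is a nonzero local system on the
cone over $X$. By the exchange of microsupports, the support of $\FT Q$ then
contains $(l,-l(v))$ for every conormal pair $(v,l)$. This contradicts
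$X^\vee\not\subset\Sigma$.

Thus ${}^pH^0$ of the $*$-restriction of $\FT(\cA_![1])$ to $\Sigma\times\bC$
is zero. This is a local statement. Near $B_R\times\{-R\}$, the sheaf
$\FT(\cA_![1])$ is the pull-back of $\FT P[1]$, by \eqref{eqn-claim}. As $R$ is
arbitrary, $\FT P$ has no nonzero quotient supported on $\Sigma$. The same
argument with $\cA_*$ and $!$-restriction excludes subobjects.
\end{proof}

\begin{corollary}\label{cor-fourier}
Let $M_L$ be the equivariant local system $x\mapsto M_L(x)$ on $C^{reg}$. Then
$\FT P_L^{cl}\cong\on{IC}((V^*)^\circ,M_L)$ and
$\FT P_L\cong\on{IC}((V^*)^{rs},M_L)$.
\end{corollary}

\begin{proof}
Write $c=c_0$. By Lemma \ref{lemma-tame} (i), Proposition \ref{prop-general}
applies to $O_c$ and to $X_c$, with $\kappa=|c|$ and $\Sigma=V^*-(V^*)^\circ$.
So both transforms are intermediate extensions from $(V^*)^\circ$. By
Poincar\'e duality, Proposition \ref{prop-general} (i) identifies the stalk
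cohomology at $l\in B_R$ with $H_*(X,\{\re l>R\};\cL)$, up to a shift. This
identification is $K$-equivariant. For $X=O_c$, the claim now follows from
Lemma \ref{lemma-tame} (iv) and \eqref{eqn-ML}.

For $X=X_c$, we have $X^\vee\cap(V^*)^\circ=(V^*)^{rs}$, so by equivariance it
suffices to compute over $\nu(C^{reg})$. The Gysin map for $O_c\subset X_c$
relates the two direct images in Proposition \ref{prop-general} (i). On stalks
it is the map on homology induced by the inclusion, and we must show that this
is an isomorphism for $l=\nu(x)$, $x\in C^{reg}$. Consider:
\[
E=\{(g,y)\in G\times U\;|\;\re\langle g(c+y),x\rangle>R\}.
\]
The inequality can be written as $\re\langle g^*x,c+y\rangle>R$. By Lemma
\ref{lemma-tame} (ii) and (iv), applied to the orbit $O_x$, the projection
$E\to U$ is a fibration. So the inclusion of the fiber over $0$ is a homotopy
equivalence. Dividing by the free action of $Z$, we see that
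$O_c\cap\{\re l>R\}\subset X_c\cap\{\re l>R\}$ is a homotopy equivalence. The
same is true of $O_c\subset X_c$, and the claim follows.
\end{proof}

\section{Monodromy in the family and straight braids}\label{sec-morse}

\begin{proof}[Proof of Proposition \ref{prop-local-system}]
The bundle $G\to Y$ has connected fibers. By \eqref{eqn-cells}, we therefore
have $M(x,c)=H_d(G,\{h_{x,c}<0\})$. Since $h_{x,c}(g^*)=h_{c,x}(g)$, the sheaf
$M$ is symmetric in its two variables. It is locally constant in $x$, hence
also in $c$. Now take cycles which form a basis of $M(x,c)$. They define
sections over a connected product neighborhood. These sections form a basis at
each $(x',c)$, and then at each $(x',c')$. So $M$ is a local system, and the
two actions commute.

A single disc represents $u_c$ for all $c$ in a compact set, so $c\mapsto u_c$
is a flat section along the diagonal. Conjugation by $n\in N\cap K$ preserves
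this disc and multiplies its orientation by $\tau(n)$. This gives
\eqref{eqn-central}.
\end{proof}

For $r\geq0$, let $F_r=H_d(Y_{<r^2},Y_{<0})$, a subgroup of $M(x,c)$. Let
$w\in\tW$ and $r=|wc-x|$. A class in $M(x,c)$ is \emph{descending at $w$} if it
is represented by $D+D'$, where $D'$ is a chain in $Y_{<r^2}$, and $D$ is an
oriented smooth $d$-disc on which $h_{x,c}$ has a unique, nondegenerate
maximum, at the center $w$. Such classes have the following properties.
\begin{enumerate}
\item[(M1)] Descending classes at $w$ exist. If $z_w$ is one, the others are
the elements of $\pm z_w+F_{|wc-x|}$.
\item[(M2)] Any choice of descending classes $\{z_w\}_{w\in\tW}$ is a basis of
$M(x,c)$, and the $z_w$ with $|wc-x|<r$ form a basis of $F_r$.
\item[(M3)] A class descending at $w$ remains so at all nearby pairs $(x',c')$.
\end{enumerate}
Properties (M1) and (M2) follow from \eqref{eqn-cells}, because $D$ generates
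the local Morse group at $w$, and the relative homology vanishes outside degree
$d$. Property (M3) holds because $w$ is a critical point for every $(x',c')$,
and the remaining conditions on $D+D'$ are open.

Call $x$ \emph{generic} if none of the segments $[wc,x]$ meets a reflection
hyperplane. The other points of $C^{reg}$ lie on the \emph{walls}
$\{x\;|\;\lambda_\alpha(x)/\lambda_\alpha(wc)\in\bR_{<0}\}$. Whenever
$[wc,x]\subset C^{reg}$, define the \emph{straight braid}:
\[
e_w(x)=(w,[wc,x])\in\Pi(x,c).
\]

\begin{prop}\label{prop-straight}
The class $e_w(x)\,u_c$ is descending at $w$. In particular, for generic $x$,
the classes $\{e_w(x)\,u_c\}_{w\in\tW}$ form a basis of $M(x,c)$.
\end{prop}

\begin{proof}
Let $x_t=wc+t(x-wc)$, and let $B_t$ be the open ball with center $x_t$ and
radius $|x_t-wc|$. These balls increase with $t$. The classes
$m_t=e_w(x_t)u_c$ form a flat section, and $m_0=w\,u_c$ is descending at $w$.

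Suppose the claim fails. By (M3), there is a first time $t_0>0$ at which
$m_{t_0}$ is not descending at $w$. Choose descending classes $z_{w'}$ at
$x_{t_0}$, for all $w'\in\tW$. By (M3), they are descending at $x_t$ for $t$
slightly less than $t_0$. By (M1) and (M2) at $x_t$, we get:
\[
m_t\in\pm z_w+\on{span}\{z_{w'}\;|\;w'c\in B_t\}.
\]
Since $B_t\subset B_{t_0}$, the class $m_{t_0}$ is descending at $w$ after all.
\end{proof}

\section{Rank one representations and the Hecke relations}
\label{sec-rank-one}

\begin{proof}[Proof of Proposition-Definition \ref{prop-R}]
We apply Section \ref{sec-morse} to $G_\alpha|V_\alpha$, writing $n=n_\alpha$.
Let $x_\theta$ be the point $c$ rotated around $C_\alpha$ by the angle
$\theta$, and let $\beta_\theta$ be the braid from $c$ to $x_\theta$ traced by
this rotation. A braid is straight exactly when its winding angle lies in
$(-\pi,\pi)$. For $\theta$ slightly larger than $-\pi$, the straight braids
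ending at $x_\theta$ are therefore the $\beta_\theta b$ with $b\in\tB_\alpha$
and $0\leq\deg b<n$. By Proposition \ref{prop-straight}, the classes
$b\,u^\alpha_c$ with $0\leq\deg b<n$ form a basis of $M^\alpha(c,c)$.
Multiplying by $\tilde\sigma_\alpha$, we get the same for $1\leq\deg b\leq n$.
This proves the existence and uniqueness of $R_\alpha$.

The point $c$ is the unique farthest point of $W_\alpha c$ from
$x_\pi=x_{-\pi}$. Choose descending classes $z_w$ at $x_\pi$, and let $F$ be
the span of those with $w\notin I_\alpha$. Apply (M1)-(M3) and Proposition
\ref{prop-straight} on both sides of $x_\pi$. We find that
$\beta_\pi u_c^\alpha$ and $\beta_{-\pi}u_c^\alpha$ lie in $\pm z_1+F$, and
that $F$ is spanned by the classes $\beta_{-\pi}b\,u_c^\alpha$ with
$0<\deg b<n$. Since $\beta_\pi=\beta_{-\pi}\pi_\alpha$, it follows that
$r_n=\pm\pi_\alpha$.

Independence of $c$ follows from \eqref{eqn-central} for $G_\alpha|V_\alpha$.
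An element $k\in N\cap K$ carries the data defining $R_\alpha$ to the data
defining $R_{k\alpha}$, up to the sign of $u^\alpha$. So the map
$(w,j)\mapsto(kwk^{-1},j)$ takes $R_\alpha$ to $R_{k\alpha}$. This gives
\eqref{eqn-conj}.
\end{proof}

\begin{prop}\label{prop-relation}
For every braid generator $\sigma$, we have $R_\sigma u=0$ in $M(c_0,c_0)$.
\end{prop}

\begin{proof}
Let $c'\in C$ be a nonzero vector orthogonal to $C_\alpha$, and let
$S=\{e^{\bi\theta}c'\}$. By \eqref{eqn-central}, we may move the basepoint. So
we can assume that it is $c=c_\alpha+\delta c'$, for a small $\delta>0$ of our
choice, and that $\sigma$ is given by an arc of the circle
$c_\alpha+\delta S$.

Let $K_\alpha=K\cap G_\alpha$, a connected group, and let $\mathfrak q$ be a
$K_\alpha$-stable complement to $\bi\on{Lie}(K_\alpha)$ in $\bi\Lk$. Then
$\dim_\bR\mathfrak q=d-\dim Y_\alpha$, and $\eta\mapsto|\eta c_\alpha|$ is an
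invariant norm on $\mathfrak q$. Consider the $K_\alpha$-equivariant map:
\[
j_\delta:\mathfrak q\times Y_\alpha\to Y,\qquad
(\eta,y)\mapsto\exp(\delta\eta)\,y .
\]
For $g\in G_\alpha$ and $x'\in S$, the vectors $gc'$ and $x'$ are orthogonal to
$c_\alpha$ and to $\Lg c_\alpha$. Also, $\eta$ is self-adjoint and
$\eta c_\alpha\perp c_\alpha$. Hence:
\[
\langle e^{\delta\eta}(c_\alpha+\delta gc'),\,c_\alpha+\delta x'\rangle
=|c_\alpha|^2+\delta^2\bigl(\tfrac12|\eta c_\alpha|^2
+\langle gc',x'\rangle\bigr)+O(\delta^3).
\]
Write $h^\alpha$ for the function $h$ of $G_\alpha|V_\alpha$. As $\delta\to0$,
we obtain:
\begin{equation}\label{eqn-limit}
\delta^{-2}\,h_{c_\alpha+\delta x',\,c}\circ j_\delta\,(\eta,y)
\longrightarrow h^\alpha_{x',c'}(y)-|\eta c_\alpha|^2 ,
\end{equation}
uniformly with all derivatives on compact subsets of
$S\times\mathfrak q\times Y_\alpha$.

The identity $R_\alpha u^\alpha_{c'}=0$ is witnessed by finitely many chains in
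$Y_\alpha$. Indeed, each term is computed by translating the disc $D$ which
represents $u^\alpha_{c'}$ by an element of $N\cap K_\alpha$, and then
transporting it along an arc of $S$. The transport is computed by cutting the
arc into short closed pieces, using one cycle over each piece and one homology
at each division point. A final homology bounds the sum.

Choose a ball $B\subset\mathfrak q$ so large that the right side of
\eqref{eqn-limit} is negative for $\eta\in\partial B$, for all $x'\in S$ and
all $y$ on these chains. The group $K_\alpha$ preserves $B$ and its
orientation. For small $\delta$, the operation
$D'\mapsto j_\delta(B\times D')$ takes each of our relative cycles and
homologies at $(x',c')$ to one at $(c_\alpha+\delta x',c)$. Therefore
$R_\sigma$ kills the class of $j_\delta(B\times D)$.

On $B\times D$, the right side of \eqref{eqn-limit} with $x'=c'$ has a unique,
nondegenerate maximum at the center. For every $\delta$, the center is a
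critical point of the left side, with value $0$. So for small $\delta$ the
class of $j_\delta(B\times D)$ is descending at $1$. Since $F_0=0$, it equals
$\pm u_c$ by (M1).
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

Put $c=c_0$, and let $\cH(x)=\bZ[\Pi(x,c)]\otimes_{\bZ[\tB_W]}\cH$. These
groups form a local system on $C^{reg}$, with stalk $\cH$ at $c$. By
Proposition \ref{prop-relation}, the map $b\mapsto b\,u$ is a map of local
systems $\cH(x)\to M(x,c)$.

\begin{lemma}\label{lemma-span}
Let $x$ be generic, and let $b\in\Pi(x,c)$ be represented by a path of length
less than $r$. In $\cH(x)$, the braid $b$ is an integer combination of the
$e_w(x)$ with $|wc-x|<r$.
\end{lemma}

\begin{proof}
We use induction on the number of points of $Wc$ in the open ball $B(x,r)$, for
all $x$ and $r$ at once. If this number is zero, there is no such $b$.

Walls belonging to different hyperplanes meet in real codimension at least two.
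So we can represent $b=(w_0,\gamma)$ by a polygonal path
$\gamma:[0,\ell]\to C^{reg}$ of unit speed, with $\ell<r$, having the following
property. For $t>0$, it meets the walls finitely often and transversally, and
never meets walls of two different hyperplanes at once. We claim that, whenever
$t>0$ and $\gamma(t)$ is generic:
\begin{equation}\label{eqn-invariant}
(w_0,\gamma|_{[0,t]})\in
\on{span}\{e_w(\gamma(t))\;|\;|wc-\gamma(t)|\leq t\}\subset\cH(\gamma(t)).
\end{equation}
The case $t=\ell$ proves the lemma. For small $t$, the braid is itself
straight. The function $t-|wc-\gamma(t)|$ is nondecreasing, and $e_w$ is a flat
section away from the walls. So we need only consider a crossing time $t_0$.

Let $x_\pm=\gamma(t_0\pm\epsilon)$, with $\epsilon$ small, and let $e_w(x_-)$
be one of the braids in \eqref{eqn-invariant}. Put $r'=|wc-x_+|$, so that
$r'\leq t_0+\epsilon$. If $[wc,\gamma(t_0)]\subset C^{reg}$, the transport of
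$e_w(x_-)$ to $x_+$ is $e_w(x_+)$. Otherwise this segment meets exactly one
hyperplane $C_\alpha$, at a point $y_0\in C^{reg}_\alpha$. Fix points $y$ and
$y'$ on the segment, just before and just after $y_0$. Let $b_1=e_w(y)$. Let
$b_2$ be the braid which goes from $y$ to $y'$ near $y_0$, winding around
$C_\alpha$ by $-\pi$, and then follows the segments to $\gamma(t_0)$ and to
$x_+$.

View $\tB_\alpha$ as acting by small arcs at $y$. The braids $b_2b_1$ and
$b_2\pi_\alpha b_1$ pass $C_\alpha$ on opposite sides. In some order, they are
$e_w(x_+)$ and the transport of $e_w(x_-)$. In $\cH(x_+)$ we have
$b_2R_\alpha b_1=0$. Since $r_0=1$ and $r_{n_\alpha}=\pm\pi_\alpha$, the
transport of $e_w(x_-)$ equals $\pm e_w(x_+)$ plus a combination of braids:
\[
b_2\,(w',j)\,b_1,\qquad (w',j)\in\tB_\alpha,\quad 0<j<n_\alpha .
\]

Such a braid runs straight from $s_\alpha^{-j}wc$ to $s_\alpha^{-j}y$, and then
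winds to $y'$ by the angle $2\pi j/n_\alpha-\pi\in(-\pi,\pi)$. This second
piece is homotopic to the chord $[s_\alpha^{-j}y,y']$. The chord misses $y_0$,
so it is strictly shorter than $|s_\alpha^{-j}y-y_0|+|y_0-y'|=|y-y'|$. The gain
does not depend on $\epsilon$. For small $\epsilon$, the braid is therefore
represented by a path of length less than $r'$.

We have $|x-x_+|+r'\leq\ell<r$. So the open ball $B(x_+,r')$ lies in $B(x,r)$
and omits the point $wc\in B(x,r)$. By induction, each of these braids is a
combination of straight braids of length less than $r'$. Thus
\eqref{eqn-invariant} holds at $t_0+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $x$ be generic. By Lemma \ref{lemma-span}, the braids $e_w(x)$, $w\in\tW$,
span $\cH(x)$. By Proposition \ref{prop-straight}, they map to a basis of
$M(x,c_0)$. So $\cH(x)\to M(x,c_0)$ is an isomorphism at this $x$, and hence
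everywhere. We have $e_{wi}(x)=e_w(x)\,i$ for $i\in I$. Choosing a lift of each
element of $W$, and transporting from $x$ to $c_0$, we obtain the basis
$\{b_w\}$. This proves (i).

By \eqref{eqn-central}, we have $(a\,u)\,i=\tau(i)\,a\,i\,u$ for $i\in I$.
Therefore $M_L(c_0)\cong\cM_L$, and (ii) follows from Corollary
\ref{cor-fourier}. Part (iii) follows from (ii), because the Fourier transform
and the intermediate extension are fully faithful.
\end{proof}

\begin{corollary}\label{cor-independent}
Let $\sigma$ be a braid generator for $\alpha$, and let
$\tilde\sigma=\iota_\sigma(\tilde\sigma_\alpha)$. The elements
$\tilde\sigma^j$, $0\leq j<n_\alpha$, are part of a basis of the right
$\bZ[I]$-module $\cH$.
\end{corollary}

\begin{proof}
After moving the basepoint near $C_\alpha^{reg}$, we can assume that $\sigma$
is a small arc. Take $\beta_\theta$ as in Section \ref{sec-rank-one}, with
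$\theta$ slightly larger than $-\pi$, and perturb its endpoint to a generic
point. The braids $\beta_\theta\tilde\sigma^j$ are then straight, with distinct
images in $W$.
\end{proof}

\section{Thimbles and the vanishing of intersection numbers}
\label{sec-vanishing}

\subsection{Thimbles in terms of braids}

Write $\phi=\phi_{x,c_0}$. By Lemma \ref{lemma-tame} (iii), outside a compact
subset of $Y$, constant vector fields on $\bC$ lift to bounded vector fields.
So $\phi$ is a fibration over its regular values, and classical
Picard-Lefschetz theory applies to it \cite[Part I]{AGV}. We have
$M(x,c_0)=H_d(Y,\phi^{-1}(\xi_0))$, and the fundamental group of the set of
regular values acts on this group.

Call $x$ \emph{admissible} if distinct critical values of $\phi$ have distinct
imaginary parts. For any $x\in C^{reg}$, all but finitely many of the points
$e^{\bi\theta}x$ are both admissible and generic. Fix an admissible $x$, and
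make the following definitions.
\begin{itemize}
\item For $w\in\tW$, let $t_w\in M(x,c_0)$ be the thimble of $w$ over the ray
$\phi(w)+\bR_{\geq0}$, with signs chosen so that $t_{wi}=t_w\,i$ for $i\in I$.
\item Let $T_1,\dots,T_m$ be the monodromy operators around the distinct
critical values, along these rays, numbered so that $T_m\cdots T_1$ is the
monodromy along a large circle. Let $\on{pr}_j$ be the projection, in the basis
$\{t_w\}$, onto the span of the thimbles with the $j$-th critical value.
\item Let $\varpi\in\Pi(x,x)$ be the full turn $\theta\mapsto e^{\bi\theta}x$.
\item Take generic points $x_\pm=e^{\bi\theta_\pm}x$, with $\theta_\pm$
sufficiently close to $\pm\pi/2$. Let $e_w^\pm\in M(x,c_0)$ be the class
$e_w(x_\pm)\,u$, transported back along the arc to $x$. Put:
\[
F_w^\pm=\on{span}\{e^\pm_{w'}\;|\;\pm\im(\phi(w')-\phi(w))>0\}.
\]
\end{itemize}

\begin{thm}\label{thm-thimbles}
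The thimbles and the monodromy operators are given by:
\begin{align}
\bZ\,t_w&=(\bZ\,e_w^++F_w^+)\cap(\bZ\,e_w^-+F_w^-),\label{eqn-thimble}\\
T_j&=1+\on{pr}_j\circ\bigl(\varpi\,(T_{j-1}\cdots T_1)^{-1}-1\bigr).
\label{eqn-T}
\end{align}
Up to sign, $t_w$ is the only class whose transports to $\bi x$ and to
$-\bi x$, along quarter turns, are both descending at $w$.
\end{thm}

By Theorem \ref{thm-main} (i), the right sides are computed inside $\cH$. By
the Picard-Lefschetz formula, the intersection numbers of the vanishing cycles
$\partial t_w$ are, up to sign, matrix entries of the operators $T_j-1$.

\begin{proof}
We have $\phi_{e^{\bi\theta}x,c_0}=e^{-\bi\theta}\phi$. For $|\theta|<\pi/2$,
the real part of this function increases along the ray of $t_w$. So $t_w$ is
descending at $w$, at each point $e^{\bi\theta}x$ with $|\theta|<\pi/2$.

For $\theta$ near $\pm\pi/2$, admissibility shows that $w'c_0$ is closer than
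$wc_0$ to $e^{\bi\theta}x$ exactly when $\pm\im(\phi(w')-\phi(w))>0$. This
condition does not depend on $\theta$. By (M1)-(M3), neither does the set of
descending classes. Hence $t_w$ and $e_w^\pm$ are both descending at $w$, at
the point $\pm\bi x$. By (M1) and (M2), we obtain:
\begin{equation}\label{eqn-triangular}
t_w\in\{e_w^\pm,-e_w^\pm\}+F_w^\pm,\qquad
F_w^\pm=\on{span}\{t_{w'}\;|\;\pm\im(\phi(w')-\phi(w))>0\}.
\end{equation}
Thus $F_w^+$, $F_w^-$ and $\bZ t_w$ are spanned by disjoint parts of one basis.
This proves \eqref{eqn-thimble} and the last assertion.

Rotating $x$ by $\theta$ rotates the half-plane $\{\re\phi\gg0\}$ by $\theta$,
so $\varpi$ acts as $T_m\cdots T_1$. By the Picard-Lefschetz formula, we have
$T_j-1=\on{pr}_j(T_j-1)$, and therefore $\on{pr}_jT_i=\on{pr}_j$ for $i\neq j$.
It follows that $\on{pr}_j\,\varpi\,(T_{j-1}\cdots T_1)^{-1}=\on{pr}_jT_j$,
which is \eqref{eqn-T}.
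\end{proof}

\subsection{Splitting partitions}

Fix a partition of $W$. For admissible $x$, we have $M_L(x)=\bigoplus_SM'[S]$,
where $M'[S]$ is the sum of the submodules $t_w\otimes L$ with $\bar w\in S$.

\begin{lemma}\label{lemma-criterion}\leavevmode
\begin{enumerate}
\item[(i)] For admissible $x$, the partition splits $M_L(x)$ if and only if
$\varpi$ preserves each $M'[S]$. In that case $M_L(x)[S]=M'[S]$.
\item[(ii)] If the partition splits $M_L(x)$ for one $x\in C^{reg}$, then it
does so for all $x$, and the submodules $M_L(x)[S]$ form local systems on
$C^{reg}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any path from a critical value to $\xi_0$ is homotopic to the horizontal one
followed by a loop. So $M_L(x)[S]$ is the smallest submodule which contains
$M'[S]$ and is stable under all $T_j^{\pm1}$. Thus the partition splits
$M_L(x)$ exactly when each $T_j$ commutes with the projections onto the
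$M'[S]$. The operators $\on{pr}_j$ commute with these projections. Part (i) now
follows from $\varpi=T_m\cdots T_1$ in one direction, and from \eqref{eqn-T}
and induction on $j$ in the other.

Rotating $x$ only rotates the target of $\phi$, so it transports $M_L(x)[S]$ to
$M_L(e^{\bi\theta}x)[S]$. Let $x$ be admissible. By (M3) and the last assertion
of Theorem \ref{thm-thimbles}, the thimbles at all nearby admissible points are
the continuations of the $\pm t_w$. So the criterion in (i), and the submodules
$M'[S]$, are the same at all these points. Every point becomes admissible after
an arbitrarily small rotation. Hence splitting is a locally constant property
of $x$, and where it holds the summands are locally constant. Since $C^{reg}$
is connected, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-split}]
We first show that the partition into cosets of $W_L^1$ splits $M_L(x)$. By
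Lemma \ref{lemma-criterion} (ii), we can take $x$ admissible. The module
$\bZ[\Pi(x,c_0)]\otimes_{\bZ[I]}L^\tau$ is graded by $W/W_L^1$, with
$b\otimes v$ in degree $\bar b\,W_L^1$. By Theorem \ref{thm-main} (i), the
module $M_L(x)$ is its quotient by the span of the elements:
\begin{equation}\label{eqn-relators}
b\,R_\sigma\otimes v=
\sum_{j=0}^{n_\alpha}b\,\tilde\sigma^j\otimes a_{\alpha,j}v,
\qquad\tilde\sigma=\iota_\sigma(\tilde\sigma_\alpha).
\end{equation}
These are homogeneous, by the definition of $W_L^1$. So $M_L(x)$ inherits the
grading, and $\varpi$ preserves it.

The elements $e_w^\pm\otimes v$ have degree $\bar wW_L^1$, and the submodules
$F_w^\pm\otimes_{\bZ[I]}L$ are graded. By \eqref{eqn-triangular}, these two
submodules intersect in zero, and every component of $t_w\otimes v$ of degree
other than $\bar wW_L^1$ lies in both. So $t_w\otimes v$ has degree
$\bar wW_L^1$. The $M'[S]$ are therefore the graded pieces, and Lemma
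\ref{lemma-criterion} (i) applies. Every coarser partition then splits
$M_L(x)$ as well.

Conversely, suppose that a partition splits $M_L(x)$. For $w\in\tW$, consider
the point $wc_0$. There $\phi(w)$ is the rightmost critical value, and by (M1)
its horizontal thimble is $\pm w\,u$. By Lemma \ref{lemma-criterion} (ii),
transporting this class along any path gives:
\[
b\,u\otimes L\subset M_L(c_0)[S]\qquad\text{for all } b\in\tB_W
\text{ with }\bar b\in S .
\]
Suppose that $\bar b\,s_\alpha^{-j}$ lies in a part $S'$ not containing
$\bar b$, where $0<j<n_\alpha$. The sum \eqref{eqn-relators} is zero in
$\cM_L$. Its projection to $M_L(c_0)[S']$ is a partial sum, which includes the
term $j$ and omits the terms $0$ and $n_\alpha$. By Corollary
\ref{cor-independent}, we conclude that $a_{\alpha,j}v=0$ for all
$v\in L^\tau$. So each part is stable under right multiplication by the
generators of $W_L^1$.
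\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conj}]
By \eqref{eqn-conj}, the element $R_\sigma$ commutes with $I$, and so does each
of its terms $\tilde\sigma^ja_{\alpha,j}$. Hence
$v\mapsto\tilde\sigma^j\otimes a_{\alpha,j}v$ is an $I$-map from $\chi\tau$ to
its conjugate by $s_\alpha^{-j}$. The character $\tau$ is $W$-invariant, so
this map vanishes unless $s_\alpha^j$ fixes $\chi$. Thus
$W_\chi^1\subset W_\chi^0$.

Let $u_2$ be the thimble underlying $u_2^*$, with the dual coefficient, and let
$T$ be the monodromy around its critical value, along its path. By the
Picard-Lefschetz formula, $Tu_1-u_1$ is a combination of the thimbles over that
path. These are linearly independent, and the coefficient of $u_2$ is, up to
sign, the intersection number of $\partial u_1$ and $\partial u_2^*$. Both
$u_1$ and $Tu_1$ are Picard-Lefschetz classes at $w_1$. So by Theorem
\ref{thm-split}, this coefficient vanishes if $w_1W^1_\chi\neq w_2W^1_\chi$.
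This proves (i).

Let $e\in\bC[I]$ be the idempotent of $\chi\tau$, and put
$\cH_\bC=\bC\otimes\cH$. Then $\cM_\chi=\cH_\bC\,e$, and
$\on{End}(P_\chi)=(e\,\cH_\bC\,e)^{op}$ by Theorem \ref{thm-main}. For a braid
$b$, the element $e\,b\,e$ equals $b\,e$ if $\bar b\in W_\chi$, and is zero
otherwise. So $\{b_we\}_{w\in W_\chi}$ is a basis of $e\,\cH_\bC\,e$. By
\eqref{eqn-central}, right multiplication by $b$ on $\cH$ agrees, up to sign,
with the right action of $b$ on $M(c_0,c_0)$. Finally, the grading constructed
above coarsens to a grading of $e\,\cH_\bC\,e$ by $W_\chi/W^0_\chi$. The braids
over $W_\chi$ permute its pieces transitively, and the identity piece is
spanned by the braids over $W^0_\chi$. This proves (ii).
\end{proof}

\end{document}
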